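\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\Ric{{\rm Ric}}
\def\tr{{\rm tr}}

\begin{document}

\title{Killing Vector Fields of Constant Length and Manifolds that Sound the Same at Every Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed Riemannian manifold sounds the same at every point if its heat kernel is constant along the diagonal at each time. Wang, Wyman and Xi asked whether such a manifold has to be homogeneous, and proved this for surfaces. Using Killing vector fields of constant length, we show that the answer is negative in every dimension $n\geqq 10$. There are simply connected counterexamples arbitrarily close to symmetric metrics, and counterexamples whose isometry group has dimension of order $\log n$. For locally symmetric manifolds we show that the answer is positive.
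\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. Given an eigenvalue $\lambda$ of its Laplacian, choose an orthonormal basis $\{\varphi_a\}$ of the eigenspace and put $e_\lambda(x)=\sum_a|\varphi_a(x)|^2$. We call $M$ {\em spectrally homogeneous} if every $e_\lambda$ is constant. Since the heat kernel satisfies
$$
H_t(x,x)={\sum}_\lambda\, e^{-t\lambda}e_\lambda(x),
$$
this is the same as asking that $H_t(x,x)$ be independent of $x$ for all $t>0$. Isometries preserve the $e_\lambda$, so homogeneous manifolds are spectrally homogeneous.
\smallskip

E. Wyman and Y. Xi \cite{WX} posed the problem of recovering a point $x$, up to isometry, from the numbers $e_\lambda(x)$. F. Wang, E. Wyman and Y. Xi \cite{WWX} singled out its extreme case: {\em is every spectrally homogeneous manifold homogeneous?} They proved that this is so in dimension $2$. As far as we know, the question has remained open in higher dimensions.
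\smallskip

We approach it through Killing vector fields of constant length, also called {\em Clifford--Killing} or CK vector fields. V. N. Berestovskii and Yu. G. Nikonorov \cite{BN} related linear spaces of such fields on spheres to Clifford modules. M. Xu and J. A. Wolf \cite{XW} classified CK vector fields on the normal homogeneous spaces of compact simple Lie groups. Their idea is that constant length is a quadratic condition on an adjoint orbit, so it can be tested on a Weyl group orbit in one Cartan subalgebra. There, pairs of commuting reflections force the vector to be very singular. We use their classification and this test in the proof of Theorem \ref{converse}.
\smallskip

On a round sphere, each CK vector field has a transitive centralizer. But a linear space of CK vector fields need not have a transitive centralizer. We use such a space as the connection form of a torus bundle. The spectrum of the bundle involves only one of the fields at a time, while the curvature involves all of them together. This leads to our main result.

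\begin{theorem}\label{main}
There are real analytic Riemannian metrics with the following properties.
\begin{description}
\item{\rm (1)} For every $n\geqq10$, some closed $n$--manifold is spectrally homogeneous and not locally homogeneous.
\item{\rm (2)} Let $K$ be a compact simply connected Lie group of rank $\geqq3$ and let $m\geqq2$. Then $S^{4m-1}\times K$ carries an analytic family of metrics $g_c$ such that $g_0$ is symmetric and, for small $c\neq0$, $g_c$ is spectrally homogeneous, has positive Ricci curvature, and is not locally homogeneous.
\item{\rm (3)} Let $k\equiv7\pmod 8$, $k\geqq23$, and $n=2^{(k-1)/2}+k-1$. Then some closed $n$--manifold is spectrally homogeneous, is not locally homogeneous, and has connected isometry group a torus of dimension $k<2\log_2n+1$.
\item{\rm (4)} The torus $T^7$ has a metric which is not locally homogeneous, but for which all coefficients in the small time expansion of $H_t(x,x)$ are constant.
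\end{description}
\end{theorem}

The manifolds in (1) are not new. Up to normalization and a flat factor, they occur in the isospectral pairs of Z. I. Szab\'o \cite{Sz}, who showed that they are locally inhomogeneous. Treating a torus bundle one weight at a time is the method of C. S. Gordon \cite{G} and D. Schueth \cite{Sc} for constructing isospectral metrics, and the passage from a torus to a compact group $K$ follows \cite{Sc}. Those papers compare the eigenvalues of different manifolds. What we add is control of the eigenfunctions at each point of one manifold.
\smallskip

By Theorem \ref{main}(2), counterexamples accumulate at symmetric metrics. None of them can be locally symmetric:

\begin{theorem}\label{symmetric}
A closed locally symmetric Riemannian manifold is spectrally homogeneous if and only if it is homogeneous.
\end{theorem}

The proof rests on Wolf's theorem \cite{W} that a quotient of a simply connected symmetric space by a discontinuous group of isometries of constant displacement is homogeneous. Recent examples (\cite{XD}, \cite{YZ}) show that Wolf's theorem does not extend to all homogeneous spaces.
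\smallskip

Our last theorem shows that constant length is forced by the spectral condition, and explains the number $10$. Recall that a metric on $G/H$ is {\em normal} if it is induced by a bi--invariant metric on $G$.

\begin{theorem}\label{converse}
Let $B=G/H$ be simply connected with a normal metric, where $G$ is compact, connected and simple and $0<\dim H<\dim G$. Let $X_1,\dots,X_k\in\mathfrak g$ be linearly independent, viewed as Killing vector fields. For a lattice $\Lambda\subset\mathbb R^k$ give $M_\Lambda=B\times\mathbb R^k/\Lambda$ the metric $g_B+\sum_i(dy_i+X_i^\flat)^2$. Then $M_\Lambda$ is spectrally homogeneous for every $\Lambda$ if and only if all linear combinations of the $X_i$ have constant length. If that holds and some $M_\Lambda$ is not homogeneous, then $B$ is a round sphere of dimension $\geqq7$ and $k\geqq3$.
\end{theorem}

We do not know whether a closed spectrally homogeneous manifold of dimension $3\leqq n\leqq9$ must be homogeneous. Theorem \ref{main}(4) shows that, at least for $n=7$, local homogeneity cannot be deduced from the local heat coefficients alone.
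\smallskip

Section 2 sets up the metrics and their Ricci tensors. Section 3 relates CK vector fields to the heat kernel and proves Theorem \ref{converse}. Section 4 proves the first three parts of Theorem \ref{main}, and Section 5 proves the fourth. Section 6 proves Theorem \ref{symmetric}.

\section{Notations about connection metrics}

Let $(B,g_B)$ be a complete connected Riemannian manifold. Let $K$ be a compact connected Lie group with a bi--invariant metric, $T$ a maximal torus, and $\mathfrak t\subset\mathfrak k$ their Lie algebras. We regard elements of $\mathfrak k$ as left invariant vector fields, and we identify $\mathfrak t$ with $\mathfrak t^*$.
\smallskip

Fix a $\mathfrak t$--valued $1$--form $\alpha$ on $B$ and write $\alpha_\mu=\langle\alpha,\mu\rangle$ for $\mu\in\mathfrak t$. On $M=B\times K$, with points $(x,\kappa)$, consider the metric
\begin{equation}\label{metric}
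g=g_B+|\kappa^{-1}d\kappa+\alpha|^2 .
\end{equation}
It is complete, its volume form is the product one, and it is invariant under $K$ on the left and $T$ on the right. The horizontal lift of $Y\in TB$ is $\widehat Y=Y-\alpha(Y)$. It is orthogonal to $\mathfrak k$ and has the same length as $Y$.
\smallskip

A function $f$ on $M$ has {\em weight} $\mu$ if $f(x,\kappa\exp\xi)=e^{\sqrt{-1}\langle\mu,\xi\rangle}f(x,\kappa)$ for $\xi\in\mathfrak t$. The space $L^2(M)$ is the orthogonal sum of its weight spaces $L^2_\mu$, and the Laplacian $\Delta\geqq0$ preserves each of them. If $f$ has weight $\mu$ then $\widehat Yf=Yf-\sqrt{-1}\,\alpha_\mu(Y)f$, so
\begin{equation}\label{energy}
\int_M|df|^2=\int_M\left(|d_Bf-\sqrt{-1}\,f\alpha_\mu|^2+|d_Kf|^2\right).
\end{equation}

For curvature computations we assume that $K$ is Einstein, $\Ric_K=\rho\, g_K$. The projection $M\to B\times K/T$ is a Riemannian submersion with flat totally geodesic fibers. Its curvature form is the sum of $d\alpha$ and the curvature form of $K\to K/T$, and these live on different factors. Comparing the O'Neill formulas \cite[9.36]{Be} with the product case $\alpha=0$, we obtain
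\begin{equation}\label{ricci}
\begin{aligned}
\Ric(\widehat Y,\widehat Y)&=\Ric_B(Y,Y)-\tfrac12{\sum}_a|\iota_Yd\alpha_{t_a}|^2,\\
\Ric(A,\widehat Y)&=\tfrac12(\delta d\alpha_\mu)(Y),\\
\Ric(A,A)&=\rho|A|^2+\tfrac14{\sum}_{p,q}\,d\alpha_\mu(E_p,E_q)^2 .
\end{aligned}
\end{equation}
Here $A\in\mathfrak k$, $\mu$ is its orthogonal projection to $\mathfrak t$, $\{t_a\}$ is an orthonormal basis of $\mathfrak t$, and $\{E_p\}$ is an orthonormal frame of $B$.
\smallskip

A {\em Clifford system} on $\mathbb R^N$ is a family $J_1,\dots,J_k\in\mathfrak{so}(N)$ with $J_iJ_j+J_jJ_i=-2\delta_{ij}$. For distinct $i,j,l$ the product $J_iJ_jJ_l$ is a symmetric involution.

\section{CK vector fields and the heat kernel}

The first lemma allows a different transitive group for each weight.

\begin{lemma}\label{sufficient}
Suppose that, for each $\mu\in\mathfrak t$, the isometries of $B$ that preserve $\alpha_\mu$ act transitively on $B$. Then the heat kernel of {\rm (\ref{metric})} is constant along the diagonal for each $t>0$.
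\end{lemma}

\begin{proof}
Let $H^\mu_t(p,q)$ be the kernel of $e^{-t\Delta}$ composed with the projection to $L^2_\mu$. The numbers $H^\mu_t(p,p)$ are the Fourier coefficients of the smooth function $\tau\mapsto H_t(p,p\tau)$ on $T$. Hence $H_t(p,p)=\sum_\mu H_t^\mu(p,p)$.

Fix $\mu$. Let $a$ be an isometry of $B$ preserving $\alpha_\mu$, and let $\kappa_0\in K$. The map $(x,\kappa)\mapsto(ax,\kappa_0\kappa)$ need not be an isometry of $M$. However it preserves the volume form, the space $L^2_\mu$, and the quadratic form (\ref{energy}) on that space. So it commutes with $\Delta$ on $L^2_\mu$ and leaves $H_t^\mu$ invariant. These maps are transitive on $M$. Thus each $H^\mu_t(p,p)$ is constant, and so is their sum.
\end{proof}

In the other direction, the first positive eigenvalue already detects constant length when the torus is chosen suitably.

\begin{lemma}\label{necessary}
Let $B$ be closed and let $X_1,\dots,X_k$ be Killing vector fields on $B$. Suppose that $g_B+\sum(dy_i+X_i^\flat)^2$ is spectrally homogeneous on $B\times\mathbb R^k/\Lambda$ for every lattice $\Lambda$. Then every $X_\mu=\sum\mu_iX_i$ has constant length.
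\end{lemma}

\begin{proof}
Killing vector fields are divergence free. So by (\ref{energy}) the Laplacian acts on functions $f(x)e^{\sqrt{-1}\langle\mu,y\rangle}$ as $L_\mu+|\mu|^2$, where
$$
L_\mu=\Delta_B+2\sqrt{-1}\,X_\mu+|X_\mu|^2\geqq0 .
$$
Fix a unit vector $\nu$ and write $X=X_\nu$. Let $E(s)$ be the lowest eigenvalue of $\Delta_B+s^2|X|^2$, with positive normalized eigenfunction $\psi_s$. The function $E(s)$ is even, continuous, and nondecreasing in $|s|$, with $E(0)=0$. The flow of $X$ preserves $|X|^2$, hence also $\psi_s$. Therefore $L_{s\nu}\psi_s=E(s)\psi_s$.

Let $\lambda_1$ be the first positive eigenvalue of $B$. By continuity there is $s_0>0$ such that, for $|s|\leqq s_0$, the second eigenvalue of $L_{s\nu}$ (counting multiplicity) exceeds $\lambda_1/2$, while $E(s)<\lambda_1/2$. For those $s$, $E(s)$ is the lowest eigenvalue of $L_{s\nu}$, and it is simple.

Now take $0<s<s_0$ with $E(s)+s^2<\min(s_0^2,\lambda_1)$. Choose $\Lambda$ so that the weight lattice is $\mathbb Zs\nu\oplus\Lambda'$, where $\Lambda'\perp\nu$ and all nonzero vectors of $\Lambda'$ are longer than $s_0$. Weights longer than $s_0$ contribute eigenvalues $>s_0^2$. The other weights are multiples of $s\nu$. It follows that the first positive eigenvalue of $B\times\mathbb R^k/\Lambda$ is $E(s)+s^2$, with eigenspace spanned by $\psi_se^{\pm\sqrt{-1}\,s\langle\nu,y\rangle}$. By hypothesis $\psi_s^2$ is constant. The eigenvalue equation then reads $s^2|X|^2=E(s)$.
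\end{proof}

Next we check that a CK vector field satisfies the hypothesis of Lemma \ref{sufficient}, applying the Weyl group test of \cite{XW} in the case of $SU(2n)/Sp(n)$.

\begin{lemma}\label{weyl}
Let $v\neq0$ be a CK vector field on $B$.
\begin{description}
\item{\rm (1)} If $B=S^{N-1}$ then $v\in\mathfrak{so}(N)$ is a multiple of an orthogonal complex structure.
\item{\rm (2)} If $B=SU(2n)/Sp(n)$ with $n\geqq3$, then $v\in\mathfrak{su}(2n)$ has an eigenvalue of multiplicity $2n-1$.
\end{description}
In both cases the centralizer of $v$ is transitive on $B$.
\end{lemma}

\begin{proof}
(1) If $|vx|$ is constant on the sphere then $v^2$ is a negative scalar. The centralizer is $U(N/2)$, which is transitive.

(2) Constant length means that the projection of $\Ad(h)v$ to $\mathfrak{sp}(n)$ has norm independent of $h\in SU(2n)$. We may take $v=\sqrt{-1}\,{\rm diag}(a_1,\dots,a_{2n})$. The squared norm of its projection is a fixed multiple of $\sum_{i\leqq n}(a_i-a_{n+i})^2$. So $\sum_{i\leqq n}a_ia_{n+i}$ is unchanged when the Weyl group permutes the entries. For distinct indices $p,q,r,s$, compare the pairings $\{p,q\},\{r,s\}$ and $\{p,r\},\{q,s\}$, keeping the remaining pairs fixed. This gives
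$$
(a_p-a_s)(a_q-a_r)=0 .
$$
In other words, no two commuting reflections both move $v$, so there are no two disjoint pairs of unequal entries. In particular some value is repeated. If two entries differed from it, we would get two such pairs. So all entries but one coincide. The centralizer is $S(U(1)\times U(2n-1))$. It is transitive on $B$ because $Sp(n)$ is transitive on $\mathbb{CP}^{2n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Constant length is necessary by Lemma \ref{necessary}. Conversely assume that all $X_\mu$ have constant length. By \cite[Theorem 1.1]{XW}, a space $G/H$ as in the theorem that has a nonzero CK vector field in $\mathfrak g$ is isometric to an odd dimensional round sphere or to a symmetric space $SU(2n)/Sp(n)$. In the latter case we may assume $n\geqq3$, since $n=2$ gives $S^5$. Lemmas \ref{weyl} and \ref{sufficient} now show that every $M_\Lambda$ is spectrally homogeneous.

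If the common centralizer of the $X_i$ is transitive on $B$, then together with the torus it is transitive on $M_\Lambda$. We show that this happens outside of the stated case.

Let $B=SU(2n)/Sp(n)$. Each $X_\mu\neq0$ is the sum of a scalar matrix and a skew--Hermitian matrix of rank one. If $k\geqq2$, the rank one parts of $X_1$ and $X_2$ have different images, so their sum has rank two. Then $X_1+X_2$ has an eigenvalue of multiplicity exactly $2n-2\geqq4$, contrary to Lemma \ref{weyl}. Thus $k=1$, and the centralizer is transitive.

Let $B=S^{N-1}$. By polarization, the span of the $X_i$ has a basis which is a Clifford system $J_1,\dots,J_k$. For $k=1$ and $k=2$ its centralizer is $U(N/2)$ and $Sp(N/4)$ respectively. If $k\geqq3$ then $4$ divides $N$. For $N=4$ we must have $k=3$ and $J_3=\pm J_1J_2$, and the centralizer is $Sp(1)$. All of these groups are transitive. That leaves $k\geqq3$ and $N\geqq8$.
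\end{proof}

\section{Proof of Theorem \ref{main} for bundles over spheres}

In this section $B=S^{N-1}$ is the unit sphere, $J_1,\dots,J_k$ is a Clifford system with $k\geqq3$, and $X_i(x)=J_ix$. These vector fields are orthonormal. The group $K$ has rank $\geqq k$ and Einstein constant $\rho$, with $0\leqq\rho<N-2$. Choose orthonormal $t_1,\dots,t_k\in\mathfrak t$, and let $g_c$ be the metric (\ref{metric}) for
$$
\alpha=c\,{\sum}_{i=1}^k X_i^\flat\otimes t_i,\qquad c\in\mathbb R .
$$
Each $\alpha_\mu$ is dual to a CK vector field. By Lemmas \ref{weyl} and \ref{sufficient},
\begin{equation}\label{sounds}
(S^{N-1}\times K,\,g_c)\text{ is spectrally homogeneous for every }c .
\end{equation}

\subsection{A curvature invariant}

Define a function on the sphere by
$$
Q(x)={\sum}_{i<j<l}\,\langle J_iJ_jJ_lx,x\rangle^2 .
$$

\begin{lemma}\label{inhomogeneous}
If $Q$ is not constant, then $g_c$ is not locally homogeneous for small $c\neq0$.
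\end{lemma}

\begin{proof}
On the sphere, $dX_i^\flat(Y,Y')=2\langle J_iY,Y'\rangle$ and $\delta dX_i^\flat=2(N-2)X_i^\flat$. So (\ref{ricci}) gives
\begin{align*}
\Ric(\widehat Y,\widehat Y)&=(N-2-2kc^2)|Y|^2+2c^2{\sum}_i\langle X_i,Y\rangle^2,\\
\Ric(A,\widehat Y)&=(N-2)c\,{\sum}_i\langle A,t_i\rangle\langle X_i,Y\rangle,\\
\Ric(A,A)&=\rho|A|^2+(N-2)c^2{\sum}_i\langle A,t_i\rangle^2 .
\end{align*}
On the orthogonal complement of all the $\widehat X_i$ and $t_i$, the Ricci operator has only the eigenvalues $N-2-2kc^2$ and $\rho$. On each plane spanned by $\widehat X_i$ and $t_i$ it has the matrix
$$
\begin{pmatrix}N-2-2(k-1)c^2&(N-2)c\\ (N-2)c&\rho+(N-2)c^2\end{pmatrix}.
$$
For $c\neq0$ the larger eigenvalue of this matrix exceeds both diagonal entries. Hence it is the largest eigenvalue of the Ricci operator and has multiplicity $k$. Its eigendistribution $\mathcal D$ has the orthonormal frame
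$$
U_i=a\widehat X_i+b\,t_i=aX_i+(b-ac)t_i,\qquad 1\leqq i\leqq k,
$$
where $a$ and $b$ depend only on $c$, and $a^2+b^2=1$. Since $\rho<N-2$, we may choose the sign so that $(a,b)\to(1,0)$ as $c\to0$.

Local isometries preserve $\mathcal D$. So they preserve the squared norm of its integrability tensor,
$$
\Phi={\sum}_{i<j}\big|\,{\rm pr}_{\mathcal D^\perp}[U_i,U_j]\,\big|^2 .
$$
The $t_i$ commute with each other and with the $X_j$. Thus $[U_i,U_j]=-2a^2Z$ for $i\neq j$, where $Z=J_iJ_jx$ has zero $K$--component in the product $S^{N-1}\times K$. Put $\tau_l=\langle J_iJ_jx,J_lx\rangle$, which vanishes for $l\in\{i,j\}$. Then $Z=\widehat Z+c\sum_l\tau_lt_l$, so
$$
g_c(Z,Z)=1+c^2{\sum}_l\tau_l^2\quad\text{and}\quad g_c(Z,U_l)=(a+bc)\tau_l .
$$
Summing over $i<j$,
$$
\Phi=4a^4\left(\tbinom k2-3\big((a+bc)^2-c^2\big)Q\right).
$$
The coefficient of $Q$ tends to $-12$ as $c\to0$. So $\Phi$ is not constant for small $c\neq0$.
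\end{proof}

\subsection{The case $k=3$}

Write $\mathbb R^N=\mathbb H\oplus\mathbb H^{m-1}$ with $m\geqq2$. Let $J_1,J_2,J_3$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$ on the first summand and by $-\mathbf i,-\mathbf j,-\mathbf k$ on the second. Then $J_1J_2J_3$ is $-1$ on the first summand and $+1$ on the second, so
$$
Q(x',x'')=(|x'|^2-|x''|^2)^2 .
$$
This is not constant. Thus (\ref{sounds}) and Lemma \ref{inhomogeneous} both apply.
\smallskip

For $n\geqq10$, take $m=2$ and let $K$ be a flat torus of dimension $n-7$. That proves Theorem \ref{main}(1).
\smallskip

If $K$ is simply connected of rank $\geqq3$, give it a negative multiple of the Killing form, scaled so that $0<\rho<N-2$. The product metric $g_0$ is symmetric and has positive Ricci curvature. Positivity persists for small $c$. That proves Theorem \ref{main}(2).

\subsection{The case of an irreducible Clifford module}

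Let $k\equiv7\pmod8$ and $k\geqq23$. The Clifford algebra on $k$ generators of square $-1$ is the sum of two copies of the algebra of real $N\times N$ matrices, where $N=2^{(k-1)/2}$. So there is a Clifford system on $\mathbb R^N$ that commutes only with real scalars. Take $K=\mathbb R^k/\Lambda$, so that $t_i=\partial/\partial y_i$ and
$$
g_c=g_B+{\sum}_i\theta_i^2,\qquad\theta_i=dy_i+cX_i^\flat .
$$

We first check that $Q$ is not constant. The $(k-1)/2$ symmetric involutions $J_1J_{2i}J_{2i+1}$ commute, so $Q\geqq(k-1)/2$ at a joint eigenvector. On the other hand, each $P=J_iJ_jJ_l$ anticommutes with a fourth generator and therefore has trace zero. The mean of $\langle Px,x\rangle^2$ on the sphere is then $2\,\tr(P^2)/(N(N+2))=2/(N+2)$. So the mean of $Q$ is
$$
\frac{k(k-1)(k-2)}{3(N+2)}<\frac{k-1}2 ,
$$
where the inequality holds because $k\geqq23$. By Lemma \ref{inhomogeneous}, $g_c$ is not locally homogeneous for small $c\neq0$.
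\smallskip

Now let $W$ be a Killing vector field of $g_c$, with $c\neq0$. The closed form $dy_i$ is dual to $V_i=(1+c^2)t_i-cX_i$, which is divergence free. So $dy_i$ is harmonic. On a closed manifold Killing vector fields preserve harmonic forms, so $W$ commutes with every $V_i$. For $i\neq j$,
$$
[[V_i,V_j],V_j]=-c^3[[X_i,X_j],X_j]=4c^3X_i .
$$
Hence $W$ commutes with all the $X_i$, and then with all the $t_i$. It therefore projects to a Killing vector field of the sphere that commutes with all the $J_i$. That field is zero, being both scalar and skew. Thus $W=\sum f_it_i$. Finally $W$ preserves the form $\theta_i$ dual to $t_i$, so $0=\mathcal L_W\theta_i=df_i$. The connected isometry group is therefore $K$.
\smallskip

Here $n=N-1+k>N$, so $k=2\log_2N+1<2\log_2n+1$. We have established

\begin{proposition}\label{spheres}
Assertions {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem {\rm\ref{main}} hold.
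\end{proposition}

\section{Proof of Theorem \ref{main} in dimension $7$}

Let $B=\mathbb R\times\mathbb H$ be flat, with points $(z,x)$, and let $K$ be a flat $2$--torus. Let $J_1,J_2,J_3$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$. Consider the curve
$$
u(z)=e^{\mathbf iz}+e^{2\mathbf iz}\,\mathbf j .
$$
It is an orbit $u(z)=e^{zA}u(0)$ with $A\in\mathfrak{so}(4)$. Define $\alpha$ by
$$
\alpha_\mu=\langle J_\mu u(z),dx\rangle,\qquad J_\mu=\mu_1J_1+\mu_2J_2 .
$$
The metric (\ref{metric}) on $\mathbb R^5\times T^2$ is invariant under $z\mapsto z+2\pi$ and under translations in $x$. So it descends to $T^7$.
\smallskip

For $\mu\neq0$ the map $J_\mu$ is a multiple of an orthogonal transformation. The isometries
$$
(z,x)\mapsto(z+s,\;J_\mu e^{sA}J_\mu^{-1}x+x_0)
$$
preserve $\alpha_\mu$ and are transitive on $B$. By Lemma \ref{sufficient}, the heat kernel of $\mathbb R^5\times T^2$ is constant along the diagonal. The coefficients of its small time expansion are local invariants of the metric, so they are constant on $T^7$ as well.
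\smallskip

To see that the metric is not locally homogeneous, we use (\ref{ricci}) with
$$
d\alpha_{t_i}=dz\wedge\langle J_iu',dx\rangle,\qquad\delta d\alpha_{t_i}=-\langle J_iu'',dx\rangle .
$$
Note that $|u'|^2=5$, $|u''|^2=17$ and $\langle u',u''\rangle=0$. The vector $\partial/\partial z$ is an eigenvector of the Ricci operator, with eigenvalue $-5$. On its orthogonal complement $\widehat{\mathbb H}\oplus\mathfrak t$ the operator has the block form
$$
\begin{pmatrix}P&C\\ C^t&\tfrac52I_2\end{pmatrix},\qquad
P=-\tfrac12{\sum}_{i=1}^2(J_iu')(J_iu')^t,\qquad Ct_i=-\tfrac12J_iu'' .
$$
The eigenvalues of $P$ and the matrix $C^tC$ are constant. Hence
$$
\tr(\Ric^3)={\rm const}+3\,\tr(C^tPC)={\rm const}-\tfrac38{\sum}_{i,j=1}^2\langle J_iu',J_ju''\rangle^2 .
$$
The terms with $i=j$ vanish, and each of the other two is $\langle J_3u',u''\rangle^2$. We compute
$$
J_3u'=-2e^{-2\mathbf iz}+e^{-\mathbf iz}\,\mathbf j,\qquad u''=-e^{\mathbf iz}-4e^{2\mathbf iz}\,\mathbf j ,
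$$
so $\langle J_3u',u''\rangle=-2\cos3z$. Therefore $\tr(\Ric^3)={\rm const}-3\cos^23z$, which is not constant. This gives

\begin{proposition}\label{seven}
Assertion {\rm (4)} of Theorem {\rm\ref{main}} holds.
\end{proposition}

Propositions \ref{spheres} and \ref{seven} together prove Theorem \ref{main}.

\section{Proof of Theorem \ref{symmetric}}

In this section $\widetilde M$ is a simply connected Riemannian symmetric space and $M=\Gamma\backslash\widetilde M$ is closed. We need a form of V. Ozols' theorem (\cite{O1}, \cite{O2}) that an isometry of constant displacement has a transitive centralizer. We include a proof, since our hypothesis concerns only an open set.

\begin{lemma}\label{centralizer}
Let $\gamma$ be an isometry of $\widetilde M$. If $d(x,\gamma x)$ equals its infimum on a nonempty open set, then the centralizer of $\gamma$ in the isometry group is transitive.
\end{lemma}

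\begin{proof}
The isometry $\gamma$ splits along the product of the Euclidean factor and its complement, and both components satisfy the hypothesis. On the Euclidean factor the squared displacement is a polynomial, so it is constant and that component is a translation. Thus we may assume that the isometry algebra $\mathfrak g$ is semisimple.

Let $x$ be a point of minimal displacement, $s_x$ the symmetry there, $\sigma=\Ad(s_x)$, and $\mathfrak p$ the $(-1)$--eigenspace of $\sigma$. Let $\exp(tX)x$, with $X\in\mathfrak p$ and $0\leqq t\leqq1$, be a shortest geodesic from $x$ to $\gamma x$. This segment and its image under $\gamma$ meet without a corner, for otherwise its midpoint would be moved less than $x$. So $\gamma=\exp(X)h$, where $h$ fixes both $x$ and $X$. Consequently
$$
\gamma'=s_x\gamma s_x=\exp(-X)h
$$
commutes with $\gamma$. Moreover $\Ad(\gamma)$ and $\Ad(\gamma')$ are semisimple, because $\ad(X)$ and $\Ad(h)$ are semisimple and commute.

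Take $x$ in the given open set and let $Y\in\mathfrak p$. For small $t$ the same argument applies at $\exp(tY/2)x$, where the symmetry is $\exp(tY)s_x$. Thus $\exp(tY)\gamma'\exp(-tY)$ commutes with $\gamma$. Differentiating at $t=0$,
$$
(1-\Ad(\gamma))(1-\Ad(\gamma'))Y=0 .
$$
Let $\mathfrak z$ be the fixed space of $\Ad(\gamma)$; that of $\Ad(\gamma')$ is $\sigma\mathfrak z$. The two operators commute and are semisimple, so $Y=Z_1+\sigma Z_2$ with $Z_i\in\mathfrak z$. Then $Y$ is the $\mathfrak p$--component of $Z_1-Z_2$. Hence the centralizer of $\gamma$ has an open orbit. An open orbit of a group of isometries is also closed, so it is all of $\widetilde M$.
\end{proof}

Now suppose that $M$ is spectrally homogeneous. If $\widetilde H_t$ is the heat kernel of $\widetilde M$, then $\sum_{\gamma\in\Gamma}\widetilde H_t(x,\gamma x)$ is independent of $x$. Let $\Gamma_0$ be the set of elements of $\Gamma$ whose centralizer is transitive. The terms with $\gamma\in\Gamma_0$ are individually constant. Assume $\Gamma_0\neq\Gamma$. Then
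$$
S_t(x)={\sum}_{\gamma\notin\Gamma_0}\widetilde H_t(x,\gamma x)
$$
is a sum of positive terms and is independent of $x$.
\smallskip

Varadhan's formula \cite{V} says that $-4t\log\widetilde H_t(x,y)\to d(x,y)^2$ as $t\to0$. For each $\varepsilon>0$, the Li--Yau estimate \cite{LY} gives
$$
\widetilde H_t(x,y)\leqq C_\varepsilon\,t^{-n/2}\exp\big(-d(x,y)^2/((4+\varepsilon)t)\big),\qquad 0<t\leqq1,
$$
where $n=\dim M$. The orbits of $\Gamma$ grow at most exponentially, so these two facts imply
$$
\lim_{t\to0}\big(-4t\log S_t(x)\big)=\min_{\gamma\notin\Gamma_0}d(x,\gamma x)^2 .
$$
The right side is therefore a constant $r^2$. The countably many closed sets $\{x\mid d(x,\gamma x)=r\}$, for $\gamma\notin\Gamma_0$, cover $\widetilde M$. By Baire's theorem one of them has interior. The corresponding $\gamma$ has displacement $\geqq r$ everywhere, so $\gamma\in\Gamma_0$ by Lemma \ref{centralizer}. This is a contradiction.
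\smallskip

Thus every element of $\Gamma$ has a transitive centralizer, and in particular has constant displacement. By Wolf's theorem \cite{W}, $M$ is homogeneous. The converse was noted in the Introduction, and Theorem \ref{symmetric} is proved.

\begin{thebibliography}{99}

\bibitem{BN} V. N. Berestovskii and Yu. G. Nikonorov, Clifford--Wolf homogeneous Riemannian manifolds, J. Differential Geom. {\bf 82} (2009), 467--500.

\bibitem{Be} A. L. Besse, Einstein Manifolds, Springer, 1987.

\bibitem{G} C. S. Gordon, Isospectral closed Riemannian manifolds which are not locally isometric, II, Contemp. Math. {\bf 173} (1994), 121--131.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. {\bf 156} (1986), 153--201.

\bibitem{O1} V. Ozols, Critical points of the displacement function of an isometry, J. Differential Geom. {\bf 3} (1969), 411--432.

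\bibitem{O2} V. Ozols, Clifford translations of symmetric spaces, Proc. Amer. Math. Soc. {\bf 44} (1974), 169--175.

\bibitem{Sc} D. Schueth, Continuous families of isospectral metrics on simply connected manifolds, Ann. of Math. {\bf 149} (1999), 287--308.

\bibitem{Sz} Z. I. Szab\'o, Locally non-isometric yet super isospectral spaces, Geom. Funct. Anal. {\bf 9} (1999), 185--214.

\bibitem{V} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. {\bf 20} (1967), 431--455.

\bibitem{WWX} F. Wang, E. L. Wyman and Y. Xi, Surfaces in which every point sounds the same, Proc. Amer. Math. Soc. {\bf 153} (2025).

\bibitem{W} J. A. Wolf, Locally symmetric homogeneous spaces, Comment. Math. Helv. {\bf 37} (1962), 65--101.

\bibitem{WX} E. L. Wyman and Y. Xi, Can you hear your location on a manifold?, arXiv:2304.04659.

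\bibitem{XD} M. Xu and S. Deng, A counter example for the Homogeneity Conjecture, arXiv:2506.09471.

\bibitem{XW} M. Xu and J. A. Wolf, Killing vector fields of constant length on Riemannian normal homogeneous spaces, Transform. Groups {\bf 21} (2016), 871--902.

\bibitem{YZ} Z. Yan and H. Zhang, Normal homogeneous counterexamples to Wolf's Homogeneity Conjecture, arXiv:2611.28771.

\end{thebibliography}

\end{document}
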